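\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[english]{babel}

\newcommand{\seq}{\subseteq}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\title{An Effective Geometric Syzygy Theorem in Even Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The last linear syzygy space of a general canonical curve of genus $2k$ is generated by the scrolls of its $N$ minimal pencils, where $N$ is the $k$-th Catalan number. At least $N/2$ of the pencils are needed. We prove that every set of at least $(N+k-3)/2$ pencils suffices, and that every set of at most $(N-k+3)/2$ pencils gives independent spaces of syzygies.
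\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $C$ be a smooth, non-hyperelliptic curve of genus $g$ and put $V=H^0(C,\omega_C)$. The linear syzygies of the canonical model of $C$ form the \emph{Koszul cohomology spaces} $K_{p,1}(C,\omega_C)$ of \cite{green-koszul}, computed by the complex
$$\bigwedge^{p+1}V \to \bigwedge^{p}V \otimes V \to \bigwedge^{p-1}V \otimes H^0(\omega_C^{\otimes 2}).$$
For a subspace $V' \seq V$, write $K_{p,1}(C,\omega_C,V')$ for the space of classes having a representative in $\bigwedge^p V' \otimes V$. The \emph{rank} of a nonzero syzygy $\alpha$ is the least dimension of a subspace $V'$ with $\alpha \in K_{p,1}(C,\omega_C,V')$. It is at least $p+1$, and syzygies of this minimal rank come from rational normal scrolls containing $C$. This paper is concerned with finding a basis made of such syzygies, using as few scrolls as possible. \medskip

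Suppose that $C$ is general of genus $g=2k \geq 6$. By Voisin's Theorem \cite{V1}, the last nonzero linear syzygy space is
$$K:=K_{k-1,1}(C,\omega_C), \qquad \text{of dimension } \; b:=\binom{2k-1}{k-2}.$$
The curve has gonality $k+1$, and the number of its minimal pencils $A \in W^1_{k+1}(C)$ is the Catalan number
$$N:=\frac{(2k)!}{k!\,(k+1)!}.$$
Every divisor $D \in |A|$ determines a syzygy of rank $k$, unique up to a scalar, which spans $K_{k-1,1}(C,\omega_C,H^0(\omega_C(-D)))$. As $D$ moves in $|A|$, these syzygies span a subspace
$$K_A \seq K, \qquad \dim K_A=k-1,$$
which is the last syzygy space of the scroll swept out by $|A|$. \medskip

Kemeny \cite{kemeny-even}, \cite{kemeny-secant} proved the Geometric Syzygy Conjecture in even genus, in the form
\begin{equation} \label{kemeny-span}
K=\sum_{A \in W^1_{k+1}(C)} K_A.
\end{equation}
The problem had been studied by von Bothmer in \cite{bothmer-preprint}, and settled by him for $g \leq 8$ in \cite{bothmer-Transactions}. Kemeny later showed that syzygies of minimal rank span every linear syzygy space of a general curve of any genus \cite{kemeny-rank}. Versions in positive characteristic are due to Wei \cite{wei} and Kemeny--Wei \cite{kemeny-wei}. All of these theorems concern the span of the totality of minimal rank syzygies. They leave open how many pencils are needed, and which ones. \medskip

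There is a lot of redundancy in \eqref{kemeny-span}, because of the identity
$$b=(k-1)\cdot \frac{N}{2}.$$
Thus fewer than half of the pencils can never generate $K$. Our main result is that barely more than half always do, however they are chosen.

\begin{thm} \label{main-thm}
Let $C$ be a general curve of genus $g=2k \geq 6$, and let $S \seq W^1_{k+1}(C)$ be any set of $m$ minimal pencils.
\begin{enumerate}
\item If $m \geq (N+k-3)/2$, then $K_{k-1,1}(C,\omega_C)=\sum_{A \in S}K_A$.
\item If $m \leq (N-k+3)/2$, then the sum $\sum_{A \in S}K_A$ is direct.
\item For every $m$, we have $\dim \sum_{A \in S}K_A \geq \min\{m(k-1),\,b\}-k(k-2)/8$.
\end{enumerate}
\end{thm}

The bounds in (1) and (2) are optimal up to an additive error smaller than $k/2$, whereas $N$ grows like $4^k k^{-3/2}$. In genus $20$, for example, there are $16796$ minimal pencils. No $8397$ of them generate $K$, any $8402$ of them do, and any $8394$ of them give a direct sum. \medskip

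One pencil can contribute at most $k-1$ elements to a basis of $K$. If we ask for at most $k-2$, then the error term disappears and every numerical possibility occurs.

\begin{cor} \label{basis-cor}
Let $C$ be a general curve of genus $2k \geq 6$. Fix any integers $0 \leq n_A \leq k-2$, for $A \in W^1_{k+1}(C)$, with $\sum_A n_A=b$, and choose $n_A$ general divisors in each pencil $|A|$. Then the rank $k$ syzygies of these divisors form a basis of $K_{k-1,1}(C,\omega_C)$.
\end{cor}

We expect that the error term in Theorem \ref{main-thm} can be removed altogether.

\begin{conjecture} \label{half-conj}
In the situation of Theorem \ref{main-thm}, the dimension of $\sum_{A \in S}K_A$ equals $\min\{m(k-1),\,b\}$ for every $m$.
\end{conjecture}

Theorem \ref{main-thm} proves this for all but at most $k-3$ values of $m$, and we prove it completely for $g=6,8$ in Proposition \ref{genus-eight}. For $g \geq 10$, the values with $|2m-N|<k-3$ remain open. \medskip

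The main step in the proof of Theorem \ref{main-thm} takes place on a K3 surface. It says that the subspaces $K_A$ are spread evenly through $K$.

\begin{thm} \label{thm-semistable}
Let $X$ be a K3 surface with $\Pic(X)=\mathbb{Z}[L]$, where $L$ is ample and $(L)^2=4k-2$, $k \geq 3$. Let $C \in |L|$ be general. Then every subspace $K' \seq K_{k-1,1}(C,\omega_C)$ satisfies
\begin{equation} \label{semistable}
\sum_{A \in W^1_{k+1}(C)} \dim (K' \cap K_A) \; \leq \; 2 \dim K'.
\end{equation}
\end{thm}

Equality holds for $K'=K$, so \eqref{semistable} is the condition that the configuration $(K_A)_A$ be semistable for the action of $\mathrm{SL}(K)$. The single case $K'=\sum_A K_A$ recovers \eqref{kemeny-span}. \medskip

The ground field is $\C$, and $k \geq 3$ throughout.

\section{Outline of the Proof and Relation to Earlier Work} \label{outline}
Let $E$ be the rank two Lazarsfeld--Mukai bundle on $X$ and put $U=H^0(X,E)$. We take as input Kemeny's isomorphism $K \simeq \Sym^{k-2}U$, \cite{kemeny-even}, \cite{kemeny-secant}. As in those papers and in \cite{V1}, \cite{bothmer-preprint}, the minimal pencils on $C$ correspond to the points $P$ of a finite linear section $\Gamma$ of $\Gr_2(U)$, and $K_A$ becomes $\Sym^{k-2}P$. This is recalled in Section \ref{pencils}. The proof of \eqref{kemeny-span} then concludes with an argument of Voisin, \cite[Proof of Prop.\ 7]{V1}, which treats $\Gamma$ as a whole. An arbitrary subset of $\Gamma$ has no useful equations, so we proceed indirectly. \medskip

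In Section \ref{duality} we use residues to show that the configuration of the spaces $\Sym^{k-2}P$ is self-dual, in the way that a self-associated set of points is equal to its Gale transform. For points, self-duality already implies semistability, see \cite{eisenbud-popescu}. For subspaces it does not, because the subspaces themselves contain isotropic vectors. The additional ingredient is that each point of $C$ gives a codimension two subspace of $U$ meeting every $P \in \Gamma$ nontrivially. This produces nondegenerate bilinear forms on the polynomials of degree $k-2$ on many hyperplanes of $U$. Theorem \ref{thm-semistable} follows by averaging over $2k-1$ such hyperplanes. \medskip

In Section \ref{uniform} we pass to a general curve. By the monodromy theorem of Eisenbud--Harris \cite{eisenbud-harris}, the dimension of $\sum_{A \in S}K_A$ then depends only on the size of $S$. We control this function by a stationarity argument. The idea comes from the work of {\AA}dlandsvik \cite{adlandsvik}, Nenashev \cite{nenashev} and Blomenhofer--Casarotti \cite{BC} on secant varieties and generic ideals. In \cite{BC}, the subspaces are general members of an invariant family in an irreducible representation. Here there are finitely many subspaces and no group acts on $K$. Monodromy takes the place of genericity, and semistability takes the place of irreducibility.

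\section{Syzygies of Minimal Pencils on K3 Sections} \label{pencils}
We say that a smooth curve $C$ of genus $2k$ satisfies \emph{condition (P)} if, for every $A \in W^1_{k+1}(C)$, the Petri map
$$H^0(A) \otimes H^0(\omega_C \otimes A^{-1}) \to V=H^0(\omega_C)$$
is injective. By Riemann--Roch, we then have $h^0(A)=2$ and $h^0(\omega_C \otimes A^{-1})=k$, and the Petri map is an isomorphism. In particular, $\omega_C \otimes A^{-1}$ is base point free. Condition (P) is open, and it implies that $W^1_{k+1}(C)$ consists of $N$ reduced points, \cite[Ch.\ IV, V]{ACGH}. \medskip

The following description of $K_A$ is well known, see \cite[\S 1]{kemeny-rank}. We include the proof because we need the construction in families.

\begin{lem} \label{scroll-lemma}
Assume (P) and let $A \in W^1_{k+1}(C)$. There is an injective linear map
$$\beta_A \; : \; \Sym^{k-2}H^0(A) \to K_{k-1,1}(C,\omega_C)$$
such that $\beta_A(s^{k-2})$ spans $K_{k-1,1}(C,\omega_C,H^0(\omega_C(-D)))$, for every nonzero $s \in H^0(A)$ with divisor $D$. In particular, the image $K_A$ of $\beta_A$ has dimension $k-1$.
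\end{lem}
\begin{proof}
Let $w_1, \ldots, w_k$ be a basis of $H^0(\omega_C \otimes A^{-1})$, so that the $sw_i$ form a basis of $H^0(\omega_C(-D))$. An element
$$\sum_{i=1}^k (-1)^i \, sw_1 \wedge \ldots \wedge \widehat{sw_i} \wedge \ldots \wedge sw_k \otimes v_i, \qquad v_i \in V,$$
is a Koszul cycle if and only if $w_iv_j=w_jv_i$ for all $i,j$. Since the $w_i$ have no common zero, this means that $v_i=tw_i$ for some $t \in H^0(A)$. Denote the resulting cycle by $\gamma(s,t)$. It is linear in $t$ and homogeneous of degree $k-1$ in $s$, and $\gamma(s,s)$ is a boundary. Hence, after trivializing $\bigwedge^2 H^0(A)$, its class can be written as
$$[\gamma(s,t)]=(s \wedge t)\cdot\beta_A(s^{k-2})$$
for a unique linear map $\beta_A$. \medskip

If $s,t$ are independent, then the $sw_i$ and $tw_i$ together form a basis of $V$. So $\gamma(s,t)$ is not a totally antisymmetric tensor, and thus not a boundary. Hence $\beta_A \neq 0$. Finally, $\mathrm{SL}(H^0(A))$ acts on $V$ through the Petri isomorphism, and $\beta_A$ is equivariant as a map to $(\bigwedge^{k-1}V \otimes V)/\bigwedge^k V$. Its source is irreducible, so it is injective.
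\end{proof}

Now let $(X,L)$ be as in Theorem \ref{thm-semistable}. We use the following standard facts, see \cite{lazarsfeld-BNP}, \cite{V1} and \cite[\S 2]{kemeny-even}. A general $C \in |L|$ is smooth and satisfies (P). The Lazarsfeld--Mukai bundle $E$ of a minimal pencil on $C$ is independent of the choices made. It is globally generated of rank two, with $\det E=L$ and $c_2(E)=k+1$, and $U:=H^0(X,E)$ has dimension $k+2$. Every nonzero $s \in U$ has finite zero scheme $Z(s)$, and hence gives an exact sequence
\begin{equation} \label{section-seq}
0 \to \OO_X \xrightarrow{s} E \xrightarrow{s \wedge} L \otimes I_{Z(s)} \to 0.
\end{equation}

\begin{thm}[{Kemeny, \cite[Thm.\ 0.2]{kemeny-secant}}] \label{thm-kemeny}
There is an isomorphism $\Sym^{k-2}U \simeq K_{k-1,1}(X,L)$ which, for each nonzero $s \in U$, maps the line $\C s^{k-2}$ onto $K_{k-1,1}(X,L,H^0(L \otimes I_{Z(s)}))$.
\end{thm}

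For smooth $C \in |L|$, restriction of Koszul cycles is an isomorphism $K_{k-1,1}(X,L) \to K_{k-1,1}(C,\omega_C)$ by Green's Lefschetz Theorem, \cite[Thm.\ 3.b.7]{green-koszul}. We therefore identify
$$K=K_{k-1,1}(C,\omega_C)=\Sym^{k-2}U.$$
This space has dimension $b$. \medskip

Let $G=\Gr_2(U)$ be the Grassmannian of two-dimensional subspaces of $U$. It has dimension $2k$ and Pl\"ucker degree $N$. By \eqref{section-seq}, the section $s \wedge t \in H^0(L)$ is nonzero whenever $s,t \in U$ are independent. So we have a morphism
$$d \; : \; G \to |L| \simeq \PP^{2k}, \qquad \langle s,t \rangle \mapsto Z(s \wedge t),$$
with $d^*\OO(1)=\OO_G(1)$. It is therefore finite and surjective, of degree $N$. \medskip

Until the end of Section \ref{duality}, fix a general $C \in |L|$ and set $\Gamma:=d^{-1}(C)$. Then $\Gamma$ is the zero scheme of $2k$ sections of $\OO_G(1)$, and it consists of $N$ reduced points.

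\begin{prop} \label{dictionary}
For all $P \in \Gamma$ and $x \in C$, the evaluation map from $P$ to the fibre $E_x$ has rank one. Moreover, there is a bijection $\Gamma \to W^1_{k+1}(C)$, $P \mapsto A_P$, such that $K_{A_P}=\Sym^{k-2}P$.
\end{prop}
\begin{proof}
The determinant of $P \otimes \OO_X \to E$ is an equation for $C$. So this map has rank at most one at $x \in C$, and rank zero would make $C$ singular at $x$. Hence the image of $P \otimes \OO_C \to E_{|_C}$ is a line subbundle $A_P$. Let $s \in P$ be nonzero. By \eqref{section-seq}, $Z(s)$ is a subscheme of $C$, so it is the divisor of $s$ considered as a section of $A_P$. Thus $\deg A_P=k+1$ and $P$ injects into $H^0(A_P)$. By (P), we have $P=H^0(A_P)$. \medskip

Restriction to $C$ maps $H^0(L \otimes I_{Z(s)})$ into $H^0(\omega_C(-Z(s)))$. By Theorem \ref{thm-kemeny} and Lemma \ref{scroll-lemma}, the elements $s^{k-2}$ and $\beta_{A_P}(s^{k-2})$ of $K$ therefore span the same line. Letting $s$ vary gives $K_{A_P}=\Sym^{k-2}P$. Since $k \geq 3$, this subspace determines $P$. Hence $P \mapsto A_P$ is an injective map between two sets with $N$ elements.
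\end{proof}

\section{Self-duality and Semistability} \label{duality}
In this section we prove Theorem \ref{thm-semistable}. Write $R_n=\Sym^n U^{\vee}$ for the space of forms of degree $n$ on $U$, so that $R_{k-2}=K^{\vee}$. Let $\mathcal{Q}$ be the dual of the tautological subbundle on $G$. Its fibre at $P$ is $P^{\vee}$, and we have $\det \mathcal{Q}=\OO_G(1)$ and $H^0(G,\Sym^n \mathcal{Q})=R_n$. We begin with a computation of the kind used in \cite{V1}.

\begin{lem} \label{bott-lemma}
The restriction map $R_{k-1} \to \bigoplus_{P \in \Gamma} \Sym^{k-1}P^{\vee}$ is an isomorphism.
\end{lem}
\begin{proof}
By the Koszul resolution of $\OO_{\Gamma}$, it is enough to show that $\Sym^{k-1}\mathcal{Q} \otimes \OO_G(-i)$ has no cohomology for $1 \leq i \leq 2k$. This homogeneous bundle has weight $(k-1-i,-i,0, \ldots,0)$. Adding $(k+1,k, \ldots,0)$ gives
$$(2k-i,\; k-i,\; k-1, \ldots, 1,0).$$
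The second entry is repeated if $1 \leq i \leq k$, and the first is repeated if $k+1 \leq i \leq 2k$. In both cases all cohomology vanishes by Bott's Theorem, \cite[Ch.\ 4]{weyman-book}.
\end{proof}

Now put
$$M:=\bigoplus_{P \in \Gamma}M_P, \qquad M_P:=\Sym^{k-2}P^{\vee},$$
so that $\dim M=N(k-1)=2b$. The restriction map $R_{k-2} \to M$ is injective, as one sees by multiplying an element of its kernel by a linear form and applying Lemma \ref{bott-lemma}. We consider $R_{k-2}$ as a subspace of $M$.

\begin{prop} \label{lagrangian}
There are nondegenerate, $(-1)^k$-symmetric bilinear forms $q_P$ on the spaces $M_P$ such that $R_{k-2}$ is its own orthogonal complement for the form $q=\bigoplus_P q_P$ on $M$.
\end{prop}
\begin{proof}
The wedge product on $\mathcal{Q}$ induces a perfect, $(-1)^k$-symmetric pairing
$$\langle\;,\;\rangle \; : \; \Sym^{k-2}\mathcal{Q} \otimes \Sym^{k-2}\mathcal{Q} \to \OO_G(k-2).$$
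Since $\omega_G=\OO_G(-k-2)$, the target is $\omega_G(2k)$. The set $\Gamma$ is a transverse intersection of $2k$ divisors in $|\OO_G(1)|$. Hence the residue at $P \in \Gamma$ is a nonzero linear functional $\mathrm{Res}_P$ on the fibre of $\omega_G(2k)$ at $P$, and the Residue Theorem \cite[Ch.\ 5, \S 1]{griffiths-harris} gives
$$\sum_{P \in \Gamma} \mathrm{Res}_P(u)=0 \qquad \text{for all } u \in H^0(G,\omega_G(2k)).$$
Set $q_P=\mathrm{Res}_P \circ \langle\;,\;\rangle$. Taking $u=\langle f,f' \rangle$ for $f,f' \in R_{k-2}$, we see that $R_{k-2}$ is isotropic for $q$. Its dimension is half that of $M$, which finishes the proof.
\end{proof}

In particular, $q$ identifies the space of relations $\mathrm{Ker}(\bigoplus_A K_A \to K)$ with $K^{\vee}$. \medskip

We now bring in the points of $C$. Since $E$ is globally generated, each $E_x^{\vee}$ is a two-dimensional subspace of $U^{\vee}$. Call a linear form $\ell \in U^{\vee}$ \emph{admissible} if $\ell \in E_x^{\vee}$ for some $x \in C$, and $\ell_{|_P} \neq 0$ for all $P \in \Gamma$.

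\begin{prop} \label{hyperplane-form}
Let $\ell$ be admissible. Then there are scalars $c_P$, $P \in \Gamma$, such that the bilinear form
$$q_{\ell}(f,f'):=\sum_{P \in \Gamma} c_P \, q_P(f_{|_P},f'_{|_P})$$
on $R_{k-2}$ has radical exactly $\ell R_{k-3}$.
\end{prop}
\begin{proof}
Complete $\ell$ to a basis $\ell,\ell'$ of $E_x^{\vee}$. The map $P \to E_x$ has rank one by Proposition \ref{dictionary}, and $\ell_{|_P} \neq 0$. So there is a unique scalar $c_P$ with
$$\ell'_{|_P}=c_P \, \ell_{|_P}.$$
By Proposition \ref{lagrangian}, a form $f$ lies in the radical of $q_{\ell}$ if and only if there exists $f_1 \in R_{k-2}$ with ${f_1}_{|_P}=c_P f_{|_P}$ for all $P \in \Gamma$. If $f=\ell f_0$, we may take $f_1=\ell' f_0$. Conversely, suppose that $f_1$ exists. Then $\ell f_1-\ell' f \in R_{k-1}$ vanishes on every $P \in \Gamma$. By Lemma \ref{bott-lemma}, we have $\ell f_1=\ell' f$ as polynomials on $U$. As $\ell$ and $\ell'$ are independent, $\ell$ divides $f$.
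\end{proof}

\begin{lem} \label{general-position}
There are admissible forms $\ell_1, \ldots, \ell_{2k-1}$, any $k+2$ of which are linearly independent.
\end{lem}
\begin{proof}
The set $\bigcup_{x \in C}E_x^{\vee} \seq U^{\vee}$ is irreducible, being the image of the total space of $E^{\vee}_{|_C}$. It lies in no hyperplane, since no nonzero section of $E$ vanishes along $C$. So it is not contained in a finite union of proper linear subspaces. We may thus choose the $\ell_i$ in this set one at a time, avoiding the annihilators of the $P \in \Gamma$ and all spans of at most $k+1$ forms chosen earlier.
\end{proof}

The next lemma rests on the classical Lagrange interpolation formula at the vertices of a hyperplane arrangement, \cite{chung-yao}.

\begin{lem} \label{averaging}
Let $\ell_1, \ldots, \ell_{2k-1}$ be as in Lemma \ref{general-position}. Let $F \seq R_{k-2}$ be any subspace, and let $F_i$ denote its image in $R_{k-2}/\ell_iR_{k-3}$. Then
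$$\sum_{i=1}^{2k-1} \dim F_i \; \geq \; (k+1)\dim F.$$
\end{lem}
\begin{proof}
For each $J \seq \{1, \ldots, 2k-1\}$ with $|J|=k+1$, choose a nonzero $u_J \in U$ with $\ell_i(u_J)=0$ for all $i \in J$. Then $\ell_i(u_J) \neq 0$ for $i \notin J$. Hence $\prod_{i \notin J}\ell_i \in R_{k-2}$ is nonzero at $u_J$ and vanishes at $u_{J'}$ for all $J' \neq J$. There are $\binom{2k-1}{k+1}=b$ sets $J$, so the evaluations at the points $u_J$ form a basis of $R_{k-2}^{\vee}$. \medskip

We can therefore find a collection $\mathcal{J}$ of $\dim F$ such sets for which the evaluations restrict to a basis of $F^{\vee}$. If $i \in J$, then evaluation at $u_J$ factors through $F_i$. Thus $\dim F_i \geq \#\{J \in \mathcal{J} : i \in J\}$, and summing over $i$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-semistable}]
Let $\sigma$ denote the left hand side of \eqref{semistable}. For $P \in \Gamma$, let $M'_P \seq M_P$ be the annihilator of $K' \cap \Sym^{k-2}P$, and let $M''_P \seq M_P$ be the orthogonal complement of $M'_P$ for $q_P$. Put $M'=\bigoplus_P M'_P$ and $M''=\bigoplus_P M''_P$. Then $M''=(M')^{\perp}$, and $\dim M'=2b-\sigma$ by Proposition \ref{dictionary}. Define
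$$F':=R_{k-2} \cap M', \qquad F'':=R_{k-2} \cap M''.$$
The annihilator of $K'$ in $R_{k-2}$ is contained in $F'$, so $\dim F' \geq b-\dim K'$. By Proposition \ref{lagrangian}, we have $F''=(R_{k-2}+M')^{\perp}$, and hence
$$\dim F''=2b-(b+\dim M'-\dim F')=\dim F'+\sigma-b.$$
Together these give
\begin{equation} \label{lower}
\dim F'+\dim F'' \; \geq \; b+\sigma-2\dim K'.
\end{equation}

Now take $\ell_1, \ldots, \ell_{2k-1}$ as in Lemma \ref{general-position}. If $f' \in F'$ and $f'' \in F''$, then $q_P(f'_{|_P},f''_{|_P})=0$ for each $P$ separately. So $F'$ and $F''$ are orthogonal for each of the forms $q_{\ell_i}$. By Proposition \ref{hyperplane-form}, $q_{\ell_i}$ descends to a nondegenerate form on $R_{k-2}/\ell_iR_{k-3}$. The images of $F'$ and $F''$ in this quotient therefore satisfy
$$\dim F'_i+\dim F''_i \; \leq \; \dim R_{k-2}/\ell_iR_{k-3}=\binom{2k-2}{k-2}.$$
Summing over $i$ and applying Lemma \ref{averaging} to $F'$ and $F''$, we obtain
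$$(k+1)(\dim F'+\dim F'') \; \leq \; (2k-1)\binom{2k-2}{k-2}=(k+1)\,b.$$
Comparison with \eqref{lower} gives $\sigma \leq 2\dim K'$.
\end{proof}

\section{Uniform Position and the Number of Pencils} \label{uniform}
We now leave the K3 surface. We need the following theorem, which applies to minimal pencils in even genus because their Brill--Noether number is zero.

\begin{thm}[Eisenbud--Harris, \cite{eisenbud-harris}] \label{thm-monodromy}
As a general curve of genus $2k$ varies in moduli, the monodromy acts on its $N$ pencils of degree $k+1$ as the full symmetric group.
\end{thm}

\begin{prop} \label{general-curve}
Let $C$ be a general curve of genus $2k$. Then \eqref{semistable} holds for every subspace $K' \seq K$. Moreover, for $S \seq W^1_{k+1}(C)$, the dimension of $\sum_{A \in S}K_A$ depends only on $|S|$.
\end{prop}
\begin{proof}
Choose a family of smooth curves over a smooth, irreducible base $B$ which dominates $\mathcal{M}_{2k}$, such that the fibre over a point $0 \in B$ is a curve as in Theorem \ref{thm-semistable}. The dimension of $K_{k-1,1}$ is upper semicontinuous, and it takes its generic value $b$ at $0$. After shrinking $B$ around $0$, all fibres satisfy (P) and the spaces $K_{k-1,1}$ form a vector bundle $\mathcal{K}$ of rank $b$. The minimal pencils form an \'etale cover of $B$ of degree $N$. Replacing $B$ by a connected \'etale neighbourhood of $0$, we may assume that they are given by $N$ line bundles on the family. The construction of Lemma \ref{scroll-lemma} then yields subbundles $\mathcal{K}_1, \ldots, \mathcal{K}_N \seq \mathcal{K}$ of rank $k-1$. \medskip

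Fix integers $e,e_1, \ldots, e_N$ between $0$ and $b$ with $\sum_i e_i>2e$. In the Grassmann bundle $\Gr_e(\mathcal{K})$, the subspaces meeting each $\mathcal{K}_i$ in dimension at least $e_i$ form a closed subset. Its image in $B$ is closed, and misses $0$ by Theorem \ref{thm-semistable}. Removing these finitely many images from $B$ proves the first claim. \medskip

For the second claim, let $\mathcal{M}^{\circ} \seq \mathcal{M}_{2k}$ be the dense open set of curves without automorphisms which satisfy (P) and have $\dim K=b$. Pairs $(C,S)$ with $|S|=m$ form a finite \'etale cover of $\mathcal{M}^{\circ}$, which is irreducible by Theorem \ref{thm-monodromy}. So $\dim \sum_{A \in S}K_A$ is constant outside a proper closed subset of this cover. By finiteness, the image of that subset is a proper closed subset of $\mathcal{M}^{\circ}$. The claim holds for every curve outside these images, $0 \leq m \leq N$.
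\end{proof}

What remains is linear algebra. The first step in the following proof is the exchange argument from the stationarity lemma of \cite[\S 3]{BC}.

\begin{prop} \label{stationarity}
Let $K_1, \ldots, K_N$ be subspaces of dimension $r \geq 1$ in a vector space $K$ of dimension $b=rN/2$, and write $K_S=\sum_{i \in S}K_i$. Assume that
\begin{enumerate}
\item[(a)] $\sum_i \dim (K' \cap K_i) \leq 2\dim K'$ for every subspace $K' \seq K$;
\item[(b)] $\dim K_S=h(|S|)$ depends only on $|S|$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item If $2m \geq N+r-2$, then $h(m)=b$.
\item If $2m \leq N-r+2$, then $h(m)=mr$.
\item For all $m$, we have $h(m) \geq \min\{mr,b\}-(r^2-1)/8$.
\item If $h(m)<b$, then $h(m) \geq mr-r(r-1)/2$.
\end{enumerate}
\end{prop}
\begin{proof}
Applying (a) to the sum of all the $K_i$ gives $h(N)=b$. For $0 \leq m \leq N-1$, set $a_m=r+h(m)-h(m+1)$. Thus
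$$a_m=\dim (K_i \cap K_S) \qquad \text{whenever } |S|=m \text{ and } i \notin S.$$
In particular, $0=a_0 \leq a_1 \leq \ldots \leq a_{N-1} \leq r$. We claim that this sequence takes each of the values $1, \ldots, r-1$ at most once. \medskip

Suppose to the contrary that $a_m=a_{m+1}=a$, where $0<a<r$ and $m \leq N-2$. Fix $i$. If $S,S'$ are sets of size $m$ which do not contain $i$, and $|S \cup S'|=m+1$, then comparing dimensions gives
$$K_i \cap K_S=K_i \cap K_{S \cup S'}=K_i \cap K_{S'}.$$
Any two sets of size $m$ not containing $i$ are joined by a chain of such exchanges. So there is a subspace $K'_i \seq K_i$ of dimension $a$ with
$$K_i \cap K_S=K'_i \qquad \text{whenever } |S| \in \{m,m+1\} \text{ and } i \notin S.$$
Put $K'=\sum_i K'_i$. Then $K' \seq K_S$ for every $S$ with $|S| \geq m$, and consequently $K' \cap K_i=K'_i$. Assumption (a) gives
\begin{equation} \label{big-enough}
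\dim K' \geq Na/2.
\end{equation}

Let $|T|=m+2$, and suppose that $\sum_{i \in T}v_i \in K'$ with $v_i \in K_i$. For each $i \in T$ we have $K' \seq K_{T \setminus \{i\}}$, so $v_i \in K_i \cap K_{T \setminus \{i\}}=K'_i$. Hence any $m+2$ of the spaces $K_i/K'_i$ are independent in $K/K'$. Together with \eqref{big-enough}, this gives
$$(m+2)(r-a) \leq b-\dim K' \leq N(r-a)/2,$$
so that $m+2 \leq N/2$. On the other hand, if $|S|=m$ then $K_S/K'=\bigoplus_{i \in S}K_i/K'_i$, and therefore
$$\dim K'=h(m)-m(r-a) \leq ma.$$
By \eqref{big-enough}, this forces $m \geq N/2$. This contradiction proves the claim. \medskip

For $0 \leq m \leq N$ we have
\begin{equation} \label{deficits}
mr-h(m)=\sum_{n<m}a_n, \qquad b-h(m)=\sum_{n \geq m}(r-a_n).
\end{equation}
Let $m_0$ be the number of indices $n$ with $a_n=0$, and $m_1$ the number with $a_n<r$. Then $h(m)=mr$ for $m \leq m_0$, and $h(m)=b$ for $m \geq m_1$. By the claim and the first identity in \eqref{deficits}, we have $mr-h(m) \leq r(r-1)/2$ for all $m \leq m_1$. This proves (4). Taking $m=m_1$ gives $2m_1 \leq N+r-1$, and (1) follows because $m$ and $m_1$ are integers. In the same way, the second identity at $m=m_0$ gives $2m_0 \geq N-r+1$, which proves (2). \medskip

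For (3), we may assume $m \geq 1$. Suppose first that $a_{m-1} \leq (r-1)/2$. Then the nonzero terms of the first sum in \eqref{deficits} are distinct positive integers, none exceeding $(r-1)/2$. If instead $a_{m-1} \geq r/2$, the claim shows that the same is true of the second sum. In either case, one of the two sums is at most $(r^2-1)/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By Lemma \ref{scroll-lemma} and Proposition \ref{general-curve}, the subspaces $K_A \seq K$ satisfy the assumptions of Proposition \ref{stationarity} with $r=k-1$. Its conclusions (1)--(3) are the three statements of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{basis-cor}]
We first check that every set $S$ of $m$ pencils satisfies
\begin{equation} \label{rado-condition}
\sum_{A \in S}n_A \leq h(m)=\dim \sum_{A \in S}K_A.
\end{equation}
This is clear if $h(m)=b$ or $h(m)=m(k-1)$. Otherwise, Theorem \ref{main-thm}(2) and the bound $N \geq 2^{k-1}$ give $2m \geq N-k+4 \geq (k-1)(k-2)$. By Proposition \ref{stationarity}(4),
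$$h(m) \geq m(k-1)-\tfrac{1}{2}(k-1)(k-2) \geq m(k-2),$$
which proves \eqref{rado-condition}. \medskip

Rado's Theorem \cite{rado} states that, given a finite list of subspaces such that any $e$ of them span a space of dimension at least $e$, for all $e$, one can choose a vector from each so that the chosen vectors are independent. By \eqref{rado-condition}, it applies to the list in which $K_A$ occurs $n_A$ times. So $K$ has a basis with $n_A$ vectors in each $K_A$. The determinant is multilinear and $K_A$ is spanned by the syzygies $\beta_A(s^{k-2})$, so the basis can be taken to consist of such syzygies. Being a basis is an open condition on the sections $s$, which finishes the proof.
\end{proof}

In low genus no error term is needed.

\begin{prop} \label{genus-eight}
Conjecture \ref{half-conj} holds for $g=6$ and $g=8$. In particular, for a general curve of genus $8$, the space $K_{3,1}(C,\omega_C)$ is the direct sum of the subspaces $K_A$ of any seven of the fourteen minimal pencils.
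\end{prop}
\begin{proof}
The only case not covered by Theorem \ref{main-thm} is $k=4$, $m=7$. By Mukai \cite{mukai}, a very general K3 surface of genus $8$ is the section of $\Gr_2(U^{\vee}) \seq \PP^{14}$ by a very general $\PP^8$, where $U=H^0(E)$ and $E$ is the restriction of the dual tautological bundle. A general $C \in |L|$ is then cut out by a general $\PP^7$, and $\Gamma$ is the section of $G=\Gr_2(U)$ by the orthogonal $\PP^6$, which is general as well. \medskip

A general $\PP^6$ is spanned by its points of intersection with $G$. So the map which sends seven points of $G$ to their span is dominant, and we may assume that $\Gamma$ contains seven general points $P_1, \ldots, P_7$ of $G$. By Hartshorne--Hirschowitz \cite{HH}, restriction of forms of any given degree to a union of general lines in $\PP^n$, $n \geq 3$, has maximal rank. Hence $R_2 \to \bigoplus_{i=1}^7 \Sym^2 P_i^{\vee}$ is an isomorphism between spaces of dimension $21$. Dually, $K=\bigoplus_{i=1}^7 K_{A_{P_i}}$. By semicontinuity, some seven pencils generate $K$ on a general curve of genus $8$. By Proposition \ref{general-curve}, any seven do.
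\end{proof}

\end{document}
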